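\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{claim}[teo]{Claim}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\DC}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Lmut}{\mathbf{L}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ext}{Ext}
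\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Phantoms on blow-ups of Hirzebruch surfaces]{Phantoms on blow-ups of Hirzebruch surfaces via plane models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the blow-up of the Hirzebruch surface $\F_n$ at $6+\max\{3,n\}$ general points carries a phantom category, and that these phantoms can be chosen pairwise non-equivalent. This was conjectured by Kemboi et al. The result holds in every characteristic, and it rules out all linear exact equivalences, whether or not they are of Fourier--Mukai type.

The proof shows that these surfaces have plane models in any prescribed open set of point configurations, and it distinguishes the phantoms by a growth rate of their Serre functors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

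A \emph{phantom} on a smooth, projective variety $X$ is a non-zero admissible subcategory of $\DC^b(X)$ whose Grothendieck group vanishes. The first examples came from surfaces of general type \cite{GO13,BBKS15}. Later, Krah found one on the blow-up of $\P^2$ at ten general points \cite{Kra24}. It is the orthogonal to an exceptional collection of line bundles, obtained from a standard one by an involution of the Picard group.

This raises the problem of deciding which rational surfaces carry phantoms. Ten is the least number of general points that do not lie on a cubic. For the Hirzebruch surface $\F_n$, the least number of general points that do not lie on an anticanonical divisor is $6+\max\{3,n\}$. Kemboi et al.\ conjectured that blowing up this many points produces a phantom, and that different values of $n$ give non-equivalent categories \cite[Conjecture 4.11]{KKL26}. The most recent account we know, \cite{MXY26}, lists every case $n \geq 3$ as open.

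The difficulty is the negative section. For $n\geq 3$ these surfaces are special among the blow-ups of the plane, since in the obvious plane model $n+1$ of the points are collinear. Results on linear systems through general points do not apply to that model.

We prove the conjecture for all $n$. To distinguish the phantoms we use the following number. If $\Ph$ is a linear triangulated category with finite-dimensional Hom spaces and Serre functor $S$, we set
\begin{equation} \label{eq:lambda}
\lambda(\Ph)=\sup_{M,M'\in\Ph}\ \limsup_{\ell\to\infty}\ \bigl(\dim\Hom(M',S^{-\ell}M[6\ell])\bigr)^{1/\ell}.
\end{equation}
It is invariant under linear exact equivalences, because they commute with Serre functors.

\begin{teo} \label{teo:intro_main}
Let $n\geq 0$, $k\geq 6+\max\{3,n\}$ and $a\geq 1$ be integers. The blow-up of $\F_n$ at $k$ general points has an exceptional collection of $k+4$ line bundles whose right orthogonal $\Ph$ satisfies the following:
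\begin{enumerate}
\item The category $\Ph$ is a phantom.
\item We have $\lambda(\Ph)=36a(2a+5)$.
\end{enumerate}
In particular, two such phantoms with different values of $a$ are not equivalent as linear triangulated categories, whichever surfaces they lie on.
\end{teo}

The main geometric input is that the obvious plane model can be replaced by one satisfying any prescribed open condition.

\begin{teo} \label{teo:intro_models}
Let $n\geq 0$ and $k\geq 6+\max\{3,n\}$. Let $U\subseteq(\P^2)^{k+1}$ be a non-empty Zariski open set of configurations of distinct points. Then the blow-up of $\F_n$ at $k$ general points is isomorphic to the blow-up of $\P^2$ at some configuration in $U$.
\end{teo}

For $n\geq 3$ the bound on $k$ in Theorem \ref{teo:intro_models} is optimal, see Remark \ref{remark:sharp}. The other input is a calculation of cohomology on the blow-up of ten general points. It also gives the following result, which answers the first part of \cite[Question B]{MXY26}. Here $\iota(D)=-D-2(D.K)K$ is Krah's involution.

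\begin{teo} \label{teo:intro_krah}
Let $\O(L_1),\dots,\O(L_{13})$ be line bundles on a blow-up of $\P^2$ at ten distinct points, obtained by mutations and shifts from
\[ \bigl(\O,\O(E_1),\dots,\O(E_{10}),\O(H),\O(2H)\bigr). \]
Then, on the blow-up at ten general points, $(\O(\iota L_1),\dots,\O(\iota L_{13}))$ is an exceptional collection whose right orthogonal is a phantom.
\end{teo}

\subsection{Structure of the paper}

Section \ref{sec:phantoms} contains two lemmas on exceptional collections and a summary of earlier work. In Section \ref{sec:models} we prove Theorem \ref{teo:intro_models}, by realizing the negative section as a plane curve of large degree. In Section \ref{sec:cohomology} we degenerate ten points onto a cubic and prove Theorem \ref{teo:intro_krah}. Section \ref{sec:serre} computes $\lambda$ for an infinite family of phantoms. These results are combined in Section \ref{sec:hirzebruch}, which proves Theorem \ref{teo:intro_main}.

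\subsection{Conventions}

The base field $\Bbbk$ is algebraically closed, of any characteristic. A property holds for \emph{general} points if it holds on a non-empty Zariski open set. This set may depend on the other data in the statement.

We write $\Conf_N\subseteq(\P^2)^N$ for the space of $N$ distinct points, and $X_x$ for the blow-up at $x\in\Conf_N$. Its Picard group is identified with $\Lambda_N=\Z H\oplus\Z E_1\oplus\dots\oplus\Z E_N$, and $K=-3H+\sum E_i$. We abbreviate $H^i(X,\O(D))$ to $H^i(X,D)$, and call $D$ \emph{acyclic} if all these groups vanish. Cohomology sheaves of a complex are denoted by $\HC^i$.

\section{Phantom categories} \label{sec:phantoms}

\subsection{Exceptional collections}

Let $X$ be a smooth, projective rational surface. A sequence of line bundles $(\O(L_1),\dots,\O(L_r))$ is exceptional if and only if $L_i-L_j$ is acyclic for all $i<j$. It then generates an admissible subcategory $\E$, and we have $\DC^b(X)=\langle\E^\perp,\E\rangle$. Both $\E^\perp$ and ${}^\perp\E$ are equivalent to $\DC^b(X)/\E$, see \cite{BK89}.

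The group $K_0(X)$ is free of rank $\operatorname{rk}\Pic(X)+2$, and $K_0(X)=K_0(\E^\perp)\oplus\Z^r$. We say that the collection has \emph{maximal length} if $r=\operatorname{rk}K_0(X)$. In that case $\E^\perp$ is either zero or a phantom.

The first lemma is the usual augmentation of a collection along a blow-up.

\begin{lemma} \label{lemma:augment}
Let $(A_1,\dots,A_r)$ be an exceptional collection of line bundles on $X$. Let $\pi\colon X'\to X$ be the blow-up of a point, with exceptional curve $E$. Then
\[ (\pi^\ast A_1,\ \pi^\ast A_1(E),\ \pi^\ast A_2,\dots,\pi^\ast A_r) \]
is exceptional, and the two collections have equivalent right orthogonals.
\end{lemma}

\begin{proof}
Exceptionality follows from $R\pi_\ast\O(E)=R\pi_\ast\O=\O$ and $H^\ast(X',-E)=0$. The new collection generates the same category as $\pi^\ast\E$ and $\O_E(-1)$. By the blow-up formula of \cite{Orl92} we have ${}^\perp\O_E(-1)=\pi^\ast\DC^b(X)$. Hence the left orthogonal of the new collection is $\pi^\ast({}^\perp\E)$.
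\end{proof}

\begin{lemma} \label{lemma:notfull}
Let $(A_1,\dots,A_r)$ be an exceptional collection of line bundles such that $\Hom(A_i,A_j)=0$ for all $i\neq j$. Then it is not full.
\end{lemma}

\begin{proof}
The $A_i$ have only scalar endomorphisms and no maps between them. Therefore their iterated extensions form a subcategory of coherent sheaves closed under kernels, cokernels and extensions \cite[\S 1.2]{Rin76}. The cohomology sheaves of every object of $\E$ lie in this subcategory, so they are locally free. In particular, $\E$ contains no skyscraper sheaf.
\end{proof}

\subsection{Rational surfaces}

There are no phantoms on del Pezzo surfaces \cite{Pir23}, nor on blow-ups of the plane at very general points of a smooth cubic \cite{BK25}. In the other direction we have the following conjecture, which we state as it is recorded in \cite[\S 1]{MXY26}.

\begin{conj}[{\cite[Conjecture 4.11]{KKL26}}] \label{conj:main}
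For each $n\geq 0$, the blow-up of $\F_n$ at $6+\max\{3,n\}$ general points has a phantom $\mathcal{C}_n$ orthogonal to an exceptional collection of line bundles of maximal length, and $\mathcal{C}_n\not\cong\mathcal{C}_m$ for $n\neq m$.
\end{conj}

The closest earlier results, over the complex numbers, are these:
\begin{enumerate}
\item Krah's phantom \cite{Kra24} gives existence for $n=0,1$.
\item Existence for $n=2$ is proved in \cite{KKL26}. Further phantoms on the blow-up of the plane at eleven points appear in \cite{KKL26,MXY25}.
\item The blow-up of the plane at ten points carries an infinite family of phantoms, distinguished by their Hochschild cohomology \cite[Theorems 1.1 and 1.2]{MXY26}. This completes the conjecture for $n\leq 2$.
\end{enumerate}

The collections that we use in Section \ref{sec:serre} are those of (3). Their exceptionality is proved in \cite{MXY26} by a diagram-cutting method. We give a different proof, which works in every characteristic. None of the results (1)--(3) is assumed below.

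\section{Plane models via \texorpdfstring{$(-2)$}{(-2)}-curves} \label{sec:models}

The proof of Theorem \ref{teo:intro_models} has two parts. First we find blow-ups of the plane at nine points that contain a $(-2)$-curve of arbitrarily large degree. Blowing up points of this curve gives one surface over $\F_n$ with a plane model in $U$. Then we deform that plane model to the general blow-up of $\F_n$.

\subsection{Nine points} \label{subsec:nine}

In this subsection $\Bbbk$ is uncountable. We use the standard method of controlling the $(-2)$-curves of an anticanonical surface by restricting line bundles to the anticanonical curve, cf.\ \cite{Loo81,Har85}.

For $m\geq 0$, set $\alpha_m=E_1-E_2-mK\in\Lambda_9$. We have
\[ \alpha_m^2=-2,\qquad K.\alpha_m=0,\qquad H.\alpha_m=3m. \]
For $m\geq 1$, let $B_m\subseteq\Conf_9$ be the set of configurations lying on a smooth cubic $C$ for which the restriction map $\Lambda_9\to\Pic(C)$ has kernel exactly $\Z\alpha_m$.

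\begin{lemma} \label{lemma:dense}
For every $m_0\geq 1$, the union $\bigcup_{m\geq m_0}B_m$ is Zariski dense in $\Conf_9$.
\end{lemma}

\begin{proof}
Fix a smooth cubic $C$, with a flex as origin. A class $dH-\sum v_iE_i$ restricts trivially to $C$ if and only if $3d=\sum v_i$ and $\sum v_ip_i=0$. For $\alpha_m$ the vector of multiplicities is
\[ v^{(m)}=(m-1,m+1,m,\dots,m), \]
which is primitive. Thus $Z_m=\{\sum v_i^{(m)}p_i=0\}\subseteq C^9$ is isomorphic to $C^8$.

Any $v\notin\Z v^{(m)}$ defines a non-zero homomorphism $Z_m\to C$. Hence a very general point of $Z_m$ satisfies no relations other than the multiples of $v^{(m)}$. In particular its coordinates are distinct, and it lies in $B_m$. The $Z_m$ are pairwise distinct prime divisors of $C^9$, so the closure of $\bigcup_{m\geq m_0}B_m$ contains $C^9$. This holds for every $C$, and nine general points lie on a smooth cubic.
\end{proof}

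\begin{prop} \label{prop:section}
Let $b\in B_m$ and $Y=X_b$. Then $\alpha_m$ is the class of a smooth rational curve $R\subseteq Y$, and $R$ is a section of a morphism $Y\to\P^1$ with general fiber $\P^1$.
\end{prop}

\begin{proof}
We identify $C$ with its strict transform. It is an anticanonical curve with $C^2=0$, so it is nef. Consider the sequences
\[ 0\to\O(\alpha_{j-1})\to\O(\alpha_j)\to\O_C(\alpha_j)\to 0. \]
The class $\alpha_0=E_1-E_2$ is acyclic. For $0<j<m$ the last term is a non-trivial line bundle of degree zero, so $\alpha_j$ is acyclic as well. For $j=m$ we obtain $H^0(Y,\alpha_m)\cong H^0(C,\O_C)$. This gives an effective divisor $R$ of class $\alpha_m$ that is disjoint from $C$.

The class of any curve disjoint from $C$ lies in $\Z\alpha_m$, and it is a positive multiple of $\alpha_m$ because $\alpha_m$ is effective. It follows that $R$ is integral, hence smooth and rational by adjunction. Since $R^2<0$, it also follows that $C$ and $R$ are the only integral curves of degree zero on $C$.

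\begin{claim} \label{claim:minusone}
A class $e$ with $e^2=K.e=-1$ and $e.R\geq 0$ is the class of a $(-1)$-curve.
\end{claim}

We have $\chi(e)=1$ and $(K-e).C<0$, so $e$ is effective. As $e.C=1$, we can write $e=A+sC+tR$ with $s,t\geq 0$, where $A$ is an integral curve with $A.C=1$. Adjunction gives $A^2\geq-1$. Using $A.R=e.R+2t$, we get
\[ -1=e^2=A^2+2s+2t(e.R)+2t^2. \]
Hence $s=t=0$, which proves the claim.

Now put $\beta=m(E_1-E_3)$, and consider the transvection
\[ w(D)=D+(D.C)\beta-\bigl(D.\beta+\tfrac12(D.C)\beta^2\bigr)C. \]
Since $\beta.C=C^2=0$, this is an isometry of $\Lambda_9$ fixing $K$. It sends $E_1-E_2$ to $\alpha_m$. The classes $e=w(E_2)$ and $e'=w(H-E_1-E_2)$ therefore satisfy
\[ e.R=1,\qquad e'.R=0,\qquad e.e'=1. \]
By Claim \ref{claim:minusone}, both are $(-1)$-curves. After contracting $e'$, the curve $e$ becomes a smooth rational curve of self-intersection zero, hence a fiber of a ruling. So $|e+e'|$ defines a morphism $Y\to\P^1$ with general fiber $\P^1$, and $R.(e+e')=1$.
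\end{proof}

\begin{cor} \label{cor:onesurface}
Let $n\geq 2$ and $N\geq n+7$. Every non-empty open set $U\subseteq\Conf_N$ contains a point $x$ such that $X_x$ has a birational morphism to $\F_n$.
\end{cor}

\begin{proof}
Choose a non-zero multihomogeneous polynomial $f$ vanishing on $(\P^2)^N\setminus U$. Let $\delta$ bound its degree in each of the $N$ groups of variables. By Lemma \ref{lemma:dense}, there are $m>\delta/3$ and $b\in B_m$ such that $f(b,-)$ is not the zero polynomial.

Let $R\subseteq X_b$ be as in Proposition \ref{prop:section}. Its image $\overline R\subseteq\P^2$ is an integral curve of degree $3m>\delta$, so no non-zero form of degree at most $\delta$ vanishes on it. Choosing one point at a time, we find
\[ p_{10},\dots,p_{n+7}\in\overline R,\qquad p_{n+8},\dots,p_N\notin\overline R \]
such that $f$ does not vanish at $x=(b,p_{10},\dots,p_N)$. Then $x\in U$, and in particular its points are distinct. We have blown up exactly $n-2$ points of $R$. Its strict transform $\Sigma\subseteq X_x$ is thus a section of $X_x\to\P^1$ with $\Sigma^2=-n$.

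Consider a reducible fiber. It has degree $2$ with respect to $-K$. Its $(-1)$-curves have degree $1$, and its other components have degree at most $0$. The component meeting $\Sigma$ has multiplicity one, so the fiber contains a $(-1)$-curve disjoint from $\Sigma$. Contracting such curves repeatedly, we reach a $\P^1$-bundle over $\P^1$ with a section of self-intersection $-n$. This is $\F_n$.
\end{proof}

\subsection{Deforming a plane model}

We return to an arbitrary algebraically closed field $\Bbbk$. Let $T$ be the variety parametrizing sequences of $k$ point blow-ups of $\F_n$, where infinitely near points are allowed, and let $\X\to T$ be the universal surface. The parameter space for $j+1$ blow-ups is the universal surface over the parameter space for $j$ blow-ups. Hence $T$ is smooth and irreducible, and the configurations of $k$ distinct points form a dense open subset. Every line bundle on a geometric fiber is the restriction of a line bundle on $\X$.

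\begin{lemma} \label{lemma:open}
Let $U\subseteq\Conf_{k+1}$ be open. Assume that some fiber of $\X\to T$, over an algebraically closed extension $\Bbbk'$ of $\Bbbk$, is isomorphic to $X_x$ with $x\in U(\Bbbk')$. Then for general $t\in T(\Bbbk)$ the surface $\X_t$ is isomorphic to $X_y$ for some $y\in U(\Bbbk)$.
\end{lemma}

\begin{proof}
We may replace $U$ by its orbit under $\mathrm{PGL}_3$. Let $t_0\in T$ be the point under the given fiber, and extend the classes $H,E_1,\dots,E_{k+1}$ to line bundles on $\X$. On the given fiber they have no higher cohomology, and they have $3,1,\dots,1$ independent sections. After shrinking $T$ around $t_0$, their direct images are free and commute with base change.

Shrinking further, the sections of $H$ define a morphism $\X\to\P^2\times T$, and the sections of the $E_i$ define disjoint divisors that are smooth over $T$ with fibers $\P^1$. On each fiber the morphism is birational, because $H^2=1$. It contracts the $k+1$ disjoint $(-1)$-curves $E_i$. As the Picard rank is $k+2$, it is the blow-up of $k+1$ distinct points. These points define a morphism $T\to\Conf_{k+1}$. The preimage of $U$ is open and contains $t_0$.
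\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:intro_models}]
Let $\Bbbk'$ be an uncountable algebraically closed extension of $\Bbbk$. There is $x\in U(\Bbbk')$ with a birational morphism $X_x\to\F_n$. For $n\geq 2$ this is Corollary \ref{cor:onesurface} with $N=k+1$, and for $n=0,1$ every $x$ has this property. Comparing Picard ranks, the morphism is a sequence of $k$ point blow-ups. We conclude by Lemma \ref{lemma:open}.
\end{proof}

\begin{remark} \label{remark:sharp}
The conclusion of Theorem \ref{teo:intro_models} fails if $n\geq 3$ and $k\leq n+5$. In this range the blow-up of $\F_n$ has an effective anticanonical divisor, since $h^0(\F_n,-K)=n+6$. It also contains a curve of positive canonical degree. For general $x\in\Conf_{k+1}$, the surface $X_x$ lacks the first property when $k+1\geq 10$, and it lacks the second when $k+1\leq 9$.
\end{remark}

\section{Cohomology via degeneration} \label{sec:cohomology}

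From now on we work with ten points, so that $K^2=-1$. We compare the general surface $X_x$ with a surface $X_0$ whose ten points lie on a cubic. Bounding linear systems through a stable rank two bundle on the cubic is an idea found in \cite{Pet14}; see \cite{CM11} for other degenerations of ten points.

Our conclusions about general $x$ only involve the dimensions of finitely many cohomology groups, so they can be checked after extending the base field. We therefore assume in this section that $\Bbbk$ is uncountable.

\subsection{The special surface}

Fix a smooth plane cubic $\Gamma$. Any two stable bundles of rank two and degree one on $\Gamma$ differ by a twist by a line bundle \cite{Ati57}. So, if $V$ is such a bundle, then
\[ W_m=\Sym^{2m}V\otimes(\det V)^{-m} \]
does not depend on $V$. The following fact is well known; we include a proof valid in all characteristics.

\begin{lemma} \label{lemma:sym}
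For all $j\geq 0$, the bundle $\Sym^jV$ is semistable of slope $j/2$.
\end{lemma}

\begin{proof}
Choose an isogeny $\pi\colon\Gamma'\to\Gamma$ of degree two, possibly inseparable, and a line bundle $M$ of degree one on $\Gamma'$. Then $\pi_\ast M$ has rank two and degree one. It is stable, since a line subbundle $A$ gives a non-zero map $\pi^\ast A\to M$, which forces $\deg A\leq 0$. Thus we may take $V=\pi_\ast M$. The surjection $\pi^\ast V\to M$ has kernel of degree one. Hence $\pi^\ast\Sym^jV$ is an iterated extension of line bundles of degree $j$. It is semistable, and so is $\Sym^jV$.
\end{proof}

In particular, $W_m$ is semistable of degree zero. So $H^0(W_m\otimes\xi)=0$ for all but finitely many $\xi\in\Pic^0(\Gamma)$.

Points $p_1,\dots,p_{10}\in\Gamma$ define a homomorphism $\rho\colon\Lambda_{10}\to\Pic(\Gamma)$, with $\rho(H)=\O_\Gamma(1)$ and $\rho(E_i)=\O_\Gamma(p_i)$. We have $\deg\rho(D)=-K.D$. For a non-zero $\beta\in K^\perp$, the line bundle $\rho(\beta)$ is a non-constant function of the $p_i$. Choosing the $p_i$ very general, we can thus arrange that
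\begin{equation} \label{eq:generic}
H^0(\Gamma,W_m\otimes\rho(\beta))=0\qquad\text{for all }m\geq 0\text{ and }0\neq\beta\in K^\perp.
\end{equation}
The case $m=0$ says that $\rho$ is injective. In particular the points are distinct, and no three are collinear.

We fix such points and denote their blow-up by $X_0$. The strict transform of $\Gamma$, which we still call $\Gamma$, is an anticanonical curve. It meets every curve of $X_0$, since $\rho$ is injective.

\subsection{An upper bound}

\begin{prop} \label{prop:bound}
Let $L\in\Lambda_{10}\setminus\Z K$, and assume that $m=K.L\geq 0$. For general $x\in\Conf_{10}$ we have
\[ h^0(X_x,L)\leq h^0(X_0,L+(2m+1)K). \]
\end{prop}

\begin{proof}
Let $Y$ be the blow-up of $p_1,\dots,p_9$. The normal bundle $\eta$ of $\Gamma$ in $Y$ has degree zero, and it is non-trivial because $\rho$ is injective. Choose a line through $p_{10}$ transversal to $\Gamma$, and let $\Delta$ be the spectrum of its local ring at $p_{10}$. Let $\X\to\Delta$ be the blow-up of $Y\times\Delta$ along the graph of $\Delta\to Y$. Its closed fiber is $X_0$.

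We first compute the normal bundle $N$ of $\Gamma$ in $\X$. Let $u$ and $y$ be local equations of the line and of $\Gamma$ at $p_{10}$, and let $t$ be the parameter on $\Delta$ induced by $y$. The center of the blow-up has ideal $(u,y-t)$. Near the point over $p_{10}$, the curve $\Gamma\subseteq\X$ has ideal $(t,(y-t)/u)$. Therefore $N$ is the elementary modification
\[ 0\to N\to\eta\oplus\O_\Gamma\xrightarrow{\,dy-dt\,}\O_{p_{10}}\to 0. \]
Since $\eta\not\cong\O_\Gamma$, the only invertible subsheaves of $\eta\oplus\O_\Gamma$ of non-negative degree are the two summands. Neither is contained in $N$. Hence $V=N^\vee$ is stable of degree one. As $X_0$ has trivial normal bundle in $\X$, we have $\det V=\O_{X_0}(-\Gamma)|_\Gamma=\rho(K)$.

Let $\mathscr{L}$ be the line bundle of class $L$ on $\X$, and let $I$ be the ideal of $\Gamma$ in $\X$. By Lemma \ref{lemma:sym}, the bundle
\[ \mathscr{L}\otimes I^j/I^{j+1}=\rho(L)\otimes\Sym^jV \]
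is semistable of slope $j/2-m$. It has no sections for $j<2m$. For $j=2m$ it equals $W_m\otimes\rho(L+mK)$, which has no sections by \eqref{eq:generic}. Thus every section of $\mathscr{L}$ is a section of $\mathscr{L}\otimes I^{2m+1}$, and its restriction to $X_0$ vanishes along $(2m+1)\Gamma$. We obtain an injection
\[ H^0(\X,\mathscr{L})/tH^0(\X,\mathscr{L})\hookrightarrow H^0(X_0,L+(2m+1)K). \]
The module $H^0(\X,\mathscr{L})$ is free over $\O(\Delta)$, and its rank is $h^0(L)$ on the generic fiber. The result follows by semicontinuity on $\Conf_{10}$.
\end{proof}

\subsection{Krah's involution}

The map $\iota(D)=-D-2(D.K)K$ is an isometry of $\Lambda_{10}$ fixing $K$. In particular $\chi(\iota D)=\chi(D)$.

\begin{prop} \label{prop:iota}
Let $D\in\Lambda_{10}$ be such that $-D$ is acyclic on $X_0$, and set $d=-K.D$. For general $x\in\Conf_{10}$, the following hold on $X_x$.
\begin{enumerate}
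\item The class $-\iota D$ is acyclic.
\item We have $h^0(\iota D)=0$.
\item If $d\geq 1$, then
\[ h^2(\iota D)=d,\qquad h^1(-K-\iota D)=d+1,\qquad h^2(-K-\iota D)=0. \]
\end{enumerate}
\end{prop}

\begin{proof}
From $\chi(-D)=0$ we get $D^2=d-2$ and $\chi(D)=d$. The only multiples of $K$ satisfying this are $K$ and $-2K$. Their negatives are not acyclic on $X_0$, so $D\notin\Z K$. By Serre duality the class $D'=-K-D$ also satisfies the hypothesis, with $d'=-1-d$. Finally, $-K$ is effective on $X_0$ and $-D$ is not. By semicontinuity, for each $j\geq 0$ and general $x$ we have
\begin{equation} \label{eq:easy}
h^0(X_x,-D+jK)\leq h^0(X_0,-D+jK)=0.
\end{equation}

(1) The classes $-\iota D$ and $-\iota D'$ are Serre dual, so we may assume $d\geq 0$. The class $-\iota D=D-2dK$ has canonical degree $d$. Proposition \ref{prop:bound} gives
\[ h^0(X_x,-\iota D)\leq h^0(X_0,D+K)=h^2(X_0,-D)=0. \]
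Also $h^2(-\iota D)=h^0(-D+(2d+1)K)=0$ by \eqref{eq:easy}. Since $\chi(-\iota D)=0$, we are done.

(2) We have $\iota D=-D+2dK$. If $d\geq 0$, use \eqref{eq:easy}. If $d<0$, then $K.\iota D=-d>0$, and Proposition \ref{prop:bound} gives $h^0(X_x,\iota D)\leq h^0(X_0,-D+K)=0$.

(3) Part (2) and $\chi(\iota D)=d$ give $h^2(\iota D)\geq d$. The class $K-\iota D=D-(2d-1)K$ has canonical degree $d-1\geq 0$, so Proposition \ref{prop:bound} gives
\[ h^2(X_x,\iota D)=h^0(X_x,K-\iota D)\leq h^0(X_0,D). \]
As $D+K$ is acyclic on $X_0$, the right side equals $h^0(\Gamma,\rho(D))=d$.

Next, $h^2(-K-\iota D)=h^0(-D+(2d+2)K)=0$ by \eqref{eq:easy}. The class $-K-\iota D$ equals $\iota D'$. It has no sections by (2), and its Euler characteristic is $-1-d$. This determines $h^1$.
\end{proof}

\begin{cor} \label{cor:phantom}
Let $(\O(L_1),\dots,\O(L_{13}))$ be an exceptional collection on $X_0$. For general $x$, the collection $(\O(\iota L_1),\dots,\O(\iota L_{13}))$ on $X_x$ is exceptional, and its right orthogonal is a phantom.
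\end{cor}

\begin{proof}
Apply Proposition \ref{prop:iota} to $D=L_j-L_i$ for $i<j$. By (1) the new collection is exceptional. By (2) and Lemma \ref{lemma:notfull} it is not full. It has maximal length.
\end{proof}

To deduce Theorem \ref{teo:intro_krah} we need one more lemma. Its proof follows the method of \cite{KO94}.

\begin{lemma} \label{lemma:rankone}
An exceptional object $M\in\DC^b(X_0)$ of rank $\pm1$ is a shift of a line bundle.
\end{lemma}

\begin{proof}
Let $M|_\Gamma$ be the derived restriction. The complex $R\Hom(M|_\Gamma,M|_\Gamma)$ is the cone of $R\Hom(M,M(K))\to R\Hom(M,M)$, so its cohomology has total dimension two. Every object on $\Gamma$ is a sum of shifts of indecomposable sheaves, and each summand contributes at least two to this dimension. Hence, after a shift, $M|_\Gamma$ is an indecomposable sheaf of rank one, that is, a line bundle. It follows that $M$ is a line bundle in a neighborhood of $\Gamma$. The complement of this neighborhood is finite, since $\Gamma$ meets every curve.

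Consider the spectral sequence
\[ E_2^{p,q}=\bigoplus_i\Ext^p(\HC^i(M),\HC^{i+q}(M))\Rightarrow\Ext^{p+q}(M,M). \]
It is concentrated in $0\leq p\leq 2$, so $E_2^{1,0}$ survives. Thus $\Ext^1(\HC^i(M),\HC^i(M))=0$ for all $i$. A non-zero sheaf $Q$ of finite length has $\chi(Q,Q)=0$, and so $\Ext^1(Q,Q)\neq 0$. We conclude that $M$ is a sheaf.

If $M$ had torsion at a point $p$, there would be a non-scalar endomorphism $M\to\O_p\to M$. So $M$ is a twist of the ideal of a finite subscheme, say of length $z$. Finally, $1=\chi(M,M)=1-2z$ gives $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:intro_krah}]
Apply the same mutations and shifts to the standard collection on $X_0$. Their effect on Chern characters depends only on the Euler form. We obtain an exceptional collection on $X_0$ whose Chern characters are those of the $\O(L_i)$. By Lemma \ref{lemma:rankone}, its objects are shifts of the $\O(L_i)$. Now apply Corollary \ref{cor:phantom}.
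\end{proof}

\section{Growth of the Serre functor} \label{sec:serre}

In this section we compute the invariant \eqref{eq:lambda} for the collections of \cite[Theorem 1.1]{MXY26}. The invariant is a variant of the categorical entropy of \cite{DHKK14}, in which only one cohomological degree is counted at each step. The chains of Ext groups that govern it are of the kind appearing in Kuznetsov's theory of height \cite{Kuz15}.

Set $F=H-E_1$, $G=H-E_2$, $e_1=H-E_1-E_2$, and $e_i=E_{i+1}$ for $2\leq i\leq 9$. The surface $X_0$ is a blow-up of $\P^1\times\P^1$ at nine distinct points, with rulings $F,G$ and exceptional curves $e_i$. Fix $a\geq 1$. The collection $(\O,\O(F),\O(G+aF),\O(G+(a+1)F))$ is exceptional on $\P^1\times\P^1$. By Lemma \ref{lemma:augment}, inserting $\O(e_1),\dots,\O(e_9)$ after $\O$, in any order, gives an exceptional collection on $X_0$. We apply $\iota$ and group the result into five blocks:
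\begin{gather*}
\B_0=\{\O\},\qquad \B_1=\{\O(\iota e_1),\dots,\O(\iota e_9)\},\qquad \B_2=\{\O(\iota F)\},\\
\B_3=\{\O(\iota(G+aF))\},\qquad \B_4=\{\O(\iota(G+(a+1)F))\}.
\end{gather*}

Let $U_a\subseteq\Conf_{10}$ be a non-empty open set on which Proposition \ref{prop:iota} holds for all the differences $D$ occurring in these collections. Fix $x\in U_a$ and write $X=X_x$. As in Corollary \ref{cor:phantom}, the blocks form an exceptional collection on $X$, the members of $\B_1$ are mutually orthogonal, and the right orthogonal $\Ph_a$ is a phantom.

\begin{prop} \label{prop:lambda}
We have $\lambda(\Ph_a)=36a(2a+5)$.
\end{prop}

We describe the Serre functor in Subsection \ref{subsec:mutations}, and prove the two inequalities in Subsections \ref{subsec:lower} and \ref{subsec:upper}.

\subsection{Mutations} \label{subsec:mutations}

Write $A_r$ for any member of $\B_r$, and $\omega=\O(K)$. Before applying $\iota$, the five blocks have anticanonical degrees $0,1,2,2a+2,2a+4$. Proposition \ref{prop:iota}(3) gives
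\begin{equation} \label{eq:dims}
\begin{gathered}
\dim\Ext^2(A_r,A_{r+1})=1,\ 1,\ 2a,\ 2\qquad\text{for }r=0,1,2,3,\\
\dim\Ext^1(A_4,\omega^{-1})=2a+5.
\end{gathered}
\end{equation}
Together with $h^2(-K)=h^0(2K)=0$, it also gives
\begin{equation} \label{eq:vanish}
\Ext^2(A_4,A_r\otimes\omega^{-1})=0\quad\text{for all }r,\qquad\Ext^2(A_3,\omega^{-1})=0.
\end{equation}
Let $c=36a(2a+5)$. This is the product of the five dimensions in \eqref{eq:dims} and the number of choices of $A_1$.

The left mutation through $\B_r$ is the exact functor
\[ \Lmut_r(M)=\Cone\Bigl(\bigoplus_{A\in\B_r}R\Hom(A,M)\otimes A\to M\Bigr). \]
The composition $\Lmut=\Lmut_0\Lmut_1\Lmut_2\Lmut_3\Lmut_4$ is left adjoint to the inclusion of $\Ph_a$. Define
\[ \Phi\colon\DC^b(X)\to\Ph_a,\qquad\Phi(M)=\Lmut(M\otimes\omega^{-1}). \]
For $M,M'\in\Ph_a$, adjunction and Serre duality give
\[ \Hom(\Phi(M)[-2],M')\cong\Hom(M',M)^\vee. \]
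So the inverse Serre functor of $\Ph_a$ is $\Phi[-2]$, and
\[ S^{-\ell}M[6\ell]\cong\Phi^\ell(M)[4\ell]. \]

\subsection{The lower bound} \label{subsec:lower}

\begin{lemma} \label{lemma:top}
Let $M\in\DC^b(X)$ have cohomology in degrees at most $q$, with $\HC^q(M)\cong\O^{\oplus s}$. Then $\Phi(M)$ has cohomology in degrees at most $q+4$, and $\HC^{q+4}(\Phi(M))\cong\O^{\oplus s'}$ with $s'\geq cs$.
\end{lemma}

\begin{proof}
Put $N=M\otimes\omega^{-1}$. By \eqref{eq:vanish}, we have $\Ext^j(A_4,N)=0$ for $j>q+1$. Since $\Ext^{q+2}(A_4,\tau_{<q}N)=0$, the map
\[ \Ext^{q+1}(A_4,N)\to\Ext^1(A_4,\omega^{-1})^{\oplus s} \]
is surjective. It follows that $\Lmut_4(N)$ has cohomology in degrees at most $q$, and that $\HC^q(\Lmut_4(N))$ surjects onto a direct sum of $(2a+5)s$ copies of $A_4$.

Now let $N'$ be any complex with cohomology in degrees at most $p$. Since $X$ is a surface, $\Lmut_r(N')$ has cohomology in degrees at most $p+1$, and
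\[ \HC^{p+1}(\Lmut_r(N'))\cong\bigoplus_{A\in\B_r}\Ext^2(A,\HC^p(N'))\otimes A. \]
Moreover, the functor $\Ext^2(A,-)$ is right exact on sheaves. We apply this for $r=3,2,1,0$ in turn. By \eqref{eq:dims}, we get $s'\geq 9\cdot 1\cdot 2a\cdot 2\cdot(2a+5)s=cs$.
\end{proof}

By induction, the top cohomology sheaf of $\Phi^\ell(\O)$ lies in degree $4\ell$ and is free of rank at least $c^\ell$. Take $M=\Phi(\O)[4]$ and $M'=\Phi(\O)[-2]$, both in $\Ph_a$. By adjunction,
\begin{align*}
\Hom(M',\Phi^\ell(M)[4\ell])&\cong\Ext^{4(\ell+1)+2}(\omega^{-1},\Phi^{\ell+1}(\O))\\
&\cong H^2\bigl(X,\omega\otimes\HC^{4(\ell+1)}(\Phi^{\ell+1}(\O))\bigr).
\end{align*}
This space has dimension at least $c^{\ell+1}$. Hence $\lambda(\Ph_a)\geq c$.

\subsection{The upper bound} \label{subsec:upper}

Let $A$ be any line bundle. Expanding the five cones in the definition of $\Lmut$, we see that $\Phi(A)$ is an iterated extension of $A\otimes\omega^{-1}$ and of the objects
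\begin{equation} \label{eq:chain}
\Ext^{j_s}(A_{r_s},A_{r_{s-1}})\otimes\dots\otimes\Ext^{j_2}(A_{r_2},A_{r_1})\otimes\Ext^{j_1}(A_{r_1},A\otimes\omega^{-1})\otimes A_{r_s}[-g].
\end{equation}
Here $s\geq 1$, $4\geq r_1>\dots>r_s\geq 0$, $A_{r_i}\in\B_{r_i}$, $0\leq j_i\leq 2$, and $g=\sum_i(j_i-1)$.

We record this in a directed graph whose vertices are the line bundles on $X$. From $A$ we draw one \emph{idle arrow} to $A\otimes\omega^{-1}$, of weight $0$. For each term \eqref{eq:chain} we draw \emph{chain arrows} from $A$ to $A_{r_s}$ of weight $g$, as many as the dimension of the tensor product of Ext groups. Finitely many arrows leave each vertex. Since $\Phi$ is exact, $\Phi^\ell(A)$ is an iterated extension of objects $A'[-g]$, one for each path of length $\ell$ starting at $A$. Here $A'$ is the endpoint of the path and $g$ is its total weight.

\begin{claim} \label{claim:weights}
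Every arrow has weight at most $5$. An arrow starting at a member of one of the blocks has weight at most $4$, and if its weight is $4$ then it ends at $\O$. There are exactly $c$ loops of weight $4$ at $\O$.
\end{claim}

\begin{proof}
The first assertion is clear. Suppose that $A$ belongs to a block. By \eqref{eq:vanish}, no non-zero term \eqref{eq:chain} has $(r_1,j_1)=(4,2)$. Thus the weight is at most $4$, and there are only two ways to reach $4$. Either all five blocks occur, with $j_1=1$ and the other $j_i$ equal to $2$; or the blocks $3,2,1,0$ occur, with all $j_i$ equal to $2$. In both cases the arrow ends at $\O$. For $A=\O$ the second case is excluded by \eqref{eq:vanish}, and the first gives $c$ arrows by \eqref{eq:dims}.
\end{proof}

The category $\DC^b(X)$ has a full exceptional collection of line bundles. To prove $\lambda(\Ph_a)\leq c$, it is therefore enough to show the following: for a line bundle $A$ and an object $M'\in\DC^b(X)$, the dimension of $\Hom(M',\Phi^\ell(A)[4\ell])$ is at most $c^\ell$ times a polynomial in $\ell$.

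There is a constant $\kappa\geq 0$ such that $\Hom(M',A'[i])=0$ for all line bundles $A'$ and all $i>\kappa$. So only paths of total weight at least $4\ell-\kappa$ contribute. Consider such a path. Let $u$ be the number of its idle arrows, and $v$ the number of its chain arrows of weight at most $3$. Chain arrows end at members of the blocks. By Claim \ref{claim:weights}, an arrow of weight $5$ must be the first arrow or follow an idle arrow. Therefore
\[ 4\ell-\kappa\leq 4\ell-4u-v+(u+1),\qquad\text{that is,}\qquad 3u+v\leq\kappa+1. \]

Call an arrow of the path \emph{regular} if it has weight $4$ and follows a chain arrow. At most $1+2u+v\leq\kappa+2$ arrows are not regular. By Claim \ref{claim:weights}, a regular arrow that follows a regular arrow is one of the $c$ loops of weight $4$ at $\O$. Hence all but at most $2\kappa+4$ arrows of the path are such loops.

Every vertex of the path has the form $A''\otimes\omega^{-i}$, where $0\leq i\leq\kappa+1$ and $A''$ is either $A$ or a member of a block. This is a finite set, independent of $\ell$. So there are $O(\ell^{2\kappa+4}c^\ell)$ contributing paths, and each contributes a space of bounded dimension. This gives $\lambda(\Ph_a)\leq c$, and completes the proof of Proposition \ref{prop:lambda}.

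\section{Hirzebruch surfaces} \label{sec:hirzebruch}

\begin{proof}[Proof of Theorem \ref{teo:intro_main}]
We have $k+1\geq 10$. Let $U\subseteq\Conf_{k+1}$ be the set of configurations whose first ten points lie in $U_a$. By Theorem \ref{teo:intro_models}, the blow-up of $\F_n$ at $k$ general points is isomorphic to $X_y$ for some $y\in U$. Thus it is a blow-up of some $X_x$, with $x\in U_a$, at $k-9$ points.

We apply Lemma \ref{lemma:augment} to the collection $\B_0,\dots,\B_4$ on $X_x$, once for each of these points. The result is an exceptional collection of $13+(k-9)=k+4$ line bundles whose right orthogonal is equivalent to $\Ph_a$. This category is a phantom, and $\lambda(\Ph_a)=36a(2a+5)$ by Proposition \ref{prop:lambda}. The last assertion holds because this number is strictly increasing in $a$.
\end{proof}

\begin{cor}
Conjecture \ref{conj:main} holds over every algebraically closed field.
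\end{cor}

\begin{proof}
Take for $\mathcal{C}_n$ the phantom of Theorem \ref{teo:intro_main} with $k=6+\max\{3,n\}$ and $a=n+1$.
\end{proof}

\begin{remark}
If $\Bbbk$ is uncountable and the points are very general, Theorem \ref{teo:intro_main} holds for all $a$ on the same surface.

The phantoms that we construct come from blow-downs of Picard rank eleven, and the blow-down depends on $a$. We make no claim that a phantom can depend on all $k$ points. Likewise, Remark \ref{remark:sharp} concerns only plane models: we do not prove that phantoms are absent when $k<6+\max\{3,n\}$.
\end{remark}

\end{document}
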